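\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.3cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{openproblem}[theorem]{Open problem}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\RT}{\mathcal T(n,r)}
\newcommand{\Bb}{\mathcal B}
\DeclareMathOperator{\area}{area}

\title{\scshape Localization Game for Random Geometric Graphs:\\ a Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the localization game, cops try to identify the position of an invisible robber who walks on a graph, by measuring in each round her distance to $k$ vertices of their choice. The least $k$ for which they succeed is the localization number. Lichev, Mitsche and Pra\l{}at determined it up to poly-logarithmic factors for random geometric graphs on the torus. We give a short, self-contained proof of their theorem in all four of its regimes. The proof does not estimate graph distances from above in terms of Euclidean ones, and it replaces the analysis of perimeters and tubes by a count of cells in the rows of a grid. It also gives a slightly better lower bound for some radii below $\log n$.
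\end{abstract}

\hspace{1em}Keywords: random geometric graphs, localization number, cops and robbers

\hspace{1em}MSC Class: 05C80, 05C57, 60D05

\section{Introduction}

\subsection{Localization game}

The \emph{localization game} is a relative of Cops and Robbers in which the robber cannot be seen and the cops only have to find out where she is. It is played on a graph $G=(V,E)$ known to both sides. A round has three steps:
\begin{enumerate}
\item[a)] the cops put sensors on at most $k$ vertices;
\item[b)] the robber, who sees the sensors, crosses one edge or stays where she is (in the first round she picks any vertex);
\item[c)] each sensor reports its graph distance to the robber.
\end{enumerate}
The cops win once the reports received so far determine her current position. The \emph{localization number} $\zeta(G)$ is the least $k$ with which they can force a win. The game with one sensor goes back to Seager~\cite{Seager} and Carraher et al.~\cite{CCDEW}; for several sensors see~\cite{Bosek,HJK}.

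\subsection{Random geometric graphs}

Let $T_n=\R^2/(\sqrt n\,\mathbb Z)^2$ be the square torus of area $n$, with its usual metric $d_T$. The \emph{geometric graph} on a finite set $V\subseteq T_n$ joins two vertices when their distance is at most $r$. If $V$ consists of $n$ independent uniform points, we write $G\in\RT$. We refer to~\cite{Penrose} for background.

\subsection{Asymptotic notation}

Throughout, $n$ is large, $r=r(n)$, and logarithms are natural. The constants hidden in $O$, $\Omega$ and $\Theta$ are absolute. An event holds \emph{a.a.s.}\ if its probability tends to $1$ as $n\to\infty$.

\subsection{The main result}

Set $r_0=70\sqrt{\log n}$ and $r_1=\frac{\log n}{(\log\log n)^{1/2}\log\log\log n}$. Our aim is to reprove the following theorem.

\begin{theorem}[Lichev, Mitsche and Pra\l{}at {\cite[Theorem 1.1]{LMP}}]\label{thm:LMP}
For $G\in\RT$, a.a.s.\ $\zeta(G)$ obeys the following bounds.
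\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{clll}
Part & Range & Lower bound & Upper bound\\ \hline
1 & $\log^{3/2}n\le r<\sqrt n/4$ & $\Omega(r^{4/3}/\log^{1/3}n)$ & $O(r^{4/3})$\\
2 & $\log n\le r<\log^{3/2}n$ & $\Omega(r^{4/3}/\log^{1/3}n)$ & $O(\log^2n)$\\
3 & $r_1\le r<\log n$ & $\Omega(r^2/\log n)$ & $O(r^2)$\\
4 & $r_0\le r<r_1$ & $\Omega(\log n/\log(r^2/\log n))$ & $O(r^2)$
\end{tabular}
\end{center}
\end{theorem}

We prove it in the following form.

\begin{theorem}\label{thm:main}
Let $r_0\le r<\sqrt n/4$ and $G\in\RT$. Then a.a.s.
\begin{enumerate}
\item[(a)] $\zeta(G)=O\big(\min\{r^2,\ r^{4/3}+\log^2n\}\big)$;
\item[(b)] $\zeta(G)=\Omega\big(\max\{r,\ r^{4/3}/\log^{1/3}n\}\big)$;
\item[(c)] $\zeta(G)=\Omega\big(\log n/\log(r^2/\log n)\big)$, provided that $r\le\log n$.
\end{enumerate}
\end{theorem}

Since $r^{4/3}\ge\log^2n$ exactly when $r\ge\log^{3/2}n$, statement (a) contains all four upper bounds of Theorem~\ref{thm:LMP}. Statement (b) gives the lower bounds in Parts 1--3, and (c) gives the one in Part 4. For $r\le\log n$ we have $r\ge r^2\log(e\log n/r)/\log n$, so (b) also covers the refinement of Part 3 noted in~\cite{LMP}, and improves on it when $r=o(\log n)$.

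\subsection{Main ideas behind the proofs}

The outline is that of~\cite{LMP}. The cops first get close to the robber, and then finish in one round with a random set of sensors, to which they add a sensor wherever a tie remains. The robber hides in a clique that has many pairs of nearby vertices, only a few of which any one sensor can tell apart. What changes is the proof of the three main steps.

\emph{Getting close.} The cops probe a maximal independent set around their best sensor so far, and this lowers the smallest reported distance. The argument is deterministic. It replaces the triangulation in~\cite{LMP}, together with the theorem of D\'iaz et al.~\cite{DMPP} on graph distances that the triangulation relies on.

\emph{Finishing.} We colour the vertices at random and use one colour class as sensors. The colours are independent trials, so a first moment bound shows that some colour is good. The remaining ties are counted by an exact exponential moment. This replaces the counts of close pairs at each scale, the case analysis in $r$, and Bentkus' inequality.

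\emph{Hiding.} We take the clique inside a square and lay an $m\times m$ grid over it. By monotonicity along rows and columns, a union of discs of radius $r$ cuts at most $12m$ cells. This replaces the perimeter bound, the isoperimetric inequality and the tube estimates.

\subsection{Related results}

Har-Peled and Jones~\cite{HJ} showed that about $N^{2/3}$ lines are needed to separate $N$ random points in a square; with $N=\Theta(r^2)$ this is the exponent $4/3$ above. They count the grid cells that contain two points and show that a line meets few of them. Our proof of (b) follows the same scheme, with the exposure of the graph outside the clique taken from~\cite{LMP}. The configuration used for (c), a cluster of vertices with equal closed neighbourhoods, is also from~\cite{LMP}; we only recompute its probability. Such vertices were studied earlier by M\"uller and Sereni~\cite{MS} as obstructions to identifying codes. Approaching the robber by repeated local probes is in the spirit of the strategy of Haslegrave, Johnson and Koch~\cite{HJK} for graphs of bounded degree. Observation~\ref{obs:clique} below is implicit in both~\cite{HJK} and~\cite{LMP}.

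\section{Preliminaries}

\subsection{Notation}

We write $\Bb(x,s)$ for the closed ball of radius $s$ around $x$ in $T_n$. Its area is at most $\pi s^2$, with equality if $s\le\sqrt n/2$. The graph distance is $d_G$, and it is infinite between different components. We write $N^j[v]=\{u\in V: d_G(u,v)\le j\}$, and $N[R]$ for the closed neighbourhood of $R\subseteq V$.

A vertex $v$ \emph{distinguishes} $x$ and $y$ if $d_G(v,x)\ne d_G(v,y)$. For $A\subseteq V$, let $\beta(A)$ be the least size of a set $W\subseteq V$ such that any two vertices of $A$ are distinguished by some member of $W$. Clearly $\beta$ is monotone and $\beta(A)\le|A|$.

\subsection{Reformulation of the game}

The cops' knowledge after a round is the set $R$ of positions consistent with all reports. Their next sensors split $N[R]$ (or $V$, in the first round) into classes of undistinguished vertices. As the cops must win against every play, we may let the robber choose which class becomes the new $R$. She loses when $|R|=1$.

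\begin{observation}\label{obs:clique}
If $K$ is a clique of $G$, then $\zeta(G)\ge\beta(K)$.
\end{observation}
\begin{proof}
With fewer than $\beta(K)$ sensors, every round leaves two vertices of $K$ undistinguished. The robber can always choose a class containing two such vertices, because $K\subseteq N[R]$ whenever $R$ meets $K$.
\end{proof}

\subsection{De-Poissonization}

In all probabilistic arguments, $V$ is a Poisson process of intensity $1$ on $T_n$. Thus the number of vertices in a region is Poisson with mean equal to its area, and disjoint regions are independent. Conditioning on $|V|=n$, an event of probability $\Theta(n^{-1/2})$, gives $\RT$. It therefore suffices to show that each bound of Theorem~\ref{thm:main} fails with probability $O(1/n)$ in the Poisson model.

\subsection{Concentration inequalities}

Markov's inequality, with $e<4$ and $5\log2>3$, shows that for $\mu\ge0$,
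\begin{equation}\label{eq:tail}
\E\,2^X\le e^\mu\quad\Longrightarrow\quad\Prob(X\ge2\mu+5\log n)\le n^{-3}.
\end{equation}
The hypothesis holds if $X$ is Poisson or binomial with mean at most $\mu$. We also use Chernoff's bound $\Prob(X\le\E X/2)\le e^{-\E X/8}$ for binomial $X$; see~\cite[Theorem~2.1]{JLR}.

\section{Upper bound}

We first reduce the game to a local question, with no assumption on the positions of the vertices.

\begin{lemma}\label{lem:chase}
Let $r<\sqrt n/4$. Every geometric graph $G$ on $T_n$ satisfies
\[
\zeta(G)\le\max\Big\{49,\ \max_{v\in V}\beta(N^2[v])\Big\}.
\]
\end{lemma}
\begin{proof}
The robber never leaves her component, so by trying the vertices in turn the cops obtain a finite report. Suppose that a sensor at $v$ has just reported a finite distance $d\ge2$. In the next round the cops put sensors on a maximal independent subset $I$ of $N^3[v]$. The balls of radius $r/2$ around the vertices of $I$ are disjoint and lie in $\Bb(v,7r/2)$, so $|I|\le49$.

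After her move the robber is within graph distance $d+1$ of $v$, and hence within $d-2$ of some vertex of $N^3[v]$. By maximality, that vertex is in $I$ or has a neighbour in $I$. So some sensor reports at most $d-1$.

Repeating this, the cops reach a round in which a sensor at some vertex $v$ reports at most $1$. In the following round the robber is in $N^2[v]$, and $\beta(N^2[v])$ sensors locate her.
\end{proof}

The local question needs one estimate of an area.

\begin{observation}\label{obs:lune}
If $r<\sqrt n/4$ and $d=d_T(x,y)\le6r$, then $\area\big(\Bb(x,r)\triangle\Bb(y,r)\big)\ge rd/3$.
\end{observation}
\begin{proof}
If $d>2r$, the balls are disjoint and the area is $2\pi r^2$. Otherwise, as $4r<\sqrt n$, they overlap just like two discs in the plane with centres $d$ apart. Each line parallel to $xy$ and within distance $r/2$ of it meets these discs in two chords of length at least $r$, one a shift of the other by $d$. The symmetric difference of the chords has length at least $2\min\{d,r\}\ge d$. So the area is at least $rd$.
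\end{proof}

\begin{lemma}\label{lem:local}
Let $r_0\le r<\sqrt n/4$, fix $o\in T_n$, and let $B=\Bb(o,3r)$. With probability $1-O(n^{-2})$,
\[
\beta(V\cap B)=O\big(\min\{r^2,\ r^{4/3}+\log^2n\}\big).
\]
\end{lemma}
\begin{proof}
By \eqref{eq:tail}, with probability at least $1-n^{-3}$ we have $\beta(V\cap B)\le|V\cap B|\le18\pi r^2+5\log n=O(r^2)$.

For the other bound, let $L=\lceil\max\{r^{2/3},\log n\}\rceil$ and give each vertex one of $L$ colours, uniformly and independently. The colour classes are independent Poisson processes of intensity $1/L$. Fix a colour $i$, and let $X_i$ be the set of vertices of that colour in $\Bb(o,4r)$. Call two points $x,y\in B$ \emph{equivalent} if $\Bb(x,r)\cap X_i=\Bb(y,r)\cap X_i$. Let $a_j$ be the area of the $j$-th equivalence class, and let $N_j$ be the number of vertices in it whose colour is not $i$. Put
\[
A_i=\sum_ja_j^2,\qquad Y_i=\sum_j\max\{N_j-1,0\}.
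\]
Place sensors on $X_i$ and, in each class, on all but one of the vertices of other colours. A vertex with a sensor is distinguished from every other vertex. Two vertices of $B$ without sensors lie in different classes, so some vertex of $X_i$ is adjacent to exactly one of them. Hence
\begin{equation}\label{eq:repair}
\beta(V\cap B)\le|X_i|+Y_i\qquad\text{for every colour }i.
\end{equation}

\emph{Some colour has $|X_i|+A_i$ small.} Note that $A_i$ is the measure of the set of equivalent pairs in $B\times B$. A pair $x,y$ is equivalent exactly when $\Bb(x,r)\triangle\Bb(y,r)$ has no vertex of colour $i$. By Observation~\ref{obs:lune},
\[
\E A_i\le\int_B\int_Be^{-r\,d_T(x,y)/(3L)}\,dy\,dx\le9\pi r^2\int_{\R^2}e^{-r|h|/(3L)}\,dh=162\pi^2L^2.
\]
Also $\E|X_i|\le16\pi r^2/L\le16\pi L^2$. So $\E(|X_i|+A_i)\le2000L^2$, and
\begin{equation}\label{eq:good}
|X_i|+A_i\le20000L^2
\end{equation}
fails with probability at most $1/10$. This event depends only on the vertices of colour $i$. Thus \eqref{eq:good} holds for some colour with probability at least $1-10^{-L}\ge1-n^{-2}$.

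\emph{Every colour has $Y_i$ not much larger than $A_i$.} If $N$ is Poisson with mean $\lambda$, then
\[
\E\,2^{\max\{N-1,0\}}=\tfrac12\big(\E\,2^N+\Prob(N=0)\big)=\tfrac12\big(e^\lambda+e^{-\lambda}\big)\le e^{\lambda^2/2}.
\]
Given $X_i$, the $N_j$ are independent Poisson variables with means at most $a_j$, so $\E(2^{Y_i}\mid X_i)\le e^{A_i/2}$. By \eqref{eq:tail} and a union bound, with probability at least $1-Ln^{-3}\ge1-n^{-2}$ every colour satisfies $Y_i\le A_i+5\log n$.

Applying \eqref{eq:repair} to a colour that satisfies \eqref{eq:good}, we get $\beta(V\cap B)\le20000L^2+5\log n=O(r^{4/3}+\log^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Fix a grid of $O(n)$ points $o$ such that every point of $T_n$ is within distance $r$ of one of them. With probability $1-O(1/n)$, the bound of Lemma~\ref{lem:local} holds for all of them. Every set $N^2[v]$ lies in one of the balls $\Bb(o,3r)$, so Lemma~\ref{lem:chase} completes the proof.
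\end{proof}

\section{Lower bound}

Let $s=r/6$, and divide the square $Q=[-s,s]^2$ into an $m\times m$ grid of equal \emph{cells}. A set $U$ \emph{cuts} a cell if the cell has a point in $U$ and a point outside $U$.

\begin{lemma}\label{lem:grid}
Any union $U$ of closed discs of radius $r$ in the plane cuts at most $12m$ cells.
\end{lemma}
\begin{proof}
A disc with centre in $[-3s,3s]^2$ contains $Q$, since $4\sqrt2\,s<r$, and then no cell is cut. So we may assume that every centre $z=(z_1,z_2)$ lies in the region $z_1\ge\max\{|z_2|,3s\}$ or in one of its rotations by a multiple of $90^\circ$. This sorts the discs into four groups, and a cell cut by $U$ is cut by the union of one of the groups. By symmetry, it is enough to show that the union $U'$ of the first group cuts at most three cells in each row.

Let $z_1\ge\max\{|z_2|,3s\}$, and let $x,y\in Q$ satisfy $y_1-x_1\ge2|y_2-x_2|$. Then
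\begin{align*}
|x-z|^2-|y-z|^2&=(y-x)\cdot(2z-x-y)\\
&\ge2(y_1-x_1)(z_1-s)-2|y_2-x_2|(z_1+s)\ \ge\ (y_1-x_1)(z_1-3s)\ \ge\ 0.
\end{align*}
So $x\in U'$ implies $y\in U'$. In particular, if $U'$ meets a cell, then it contains every cell of the same row that is three or more places to the right. Hence only the leftmost cell of a row that meets $U'$, and the next two, can be cut.
\end{proof}

We now regard $Q$ as a subset of $T_n$. A ball of radius $r$ in $T_n$ lifts to a union of discs of radius $r$ in the plane, so the lemma applies to unions of such balls too.

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take $m=\lceil\max\{r,\ r^{4/3}/\log^{1/3}n\}\rceil$. The set $K=V\cap Q$ is a clique, so by Observation~\ref{obs:clique} it suffices to show that $\beta(K)=\Omega(m)$.

Call a cell \emph{double} if it contains exactly two vertices. Each cell has area $a=(r/3m)^2\le1/9$, so the cells are double independently with probability $p=e^{-a}a^2/2=\Theta(r^4/m^4)$. Put $M=\min\{12m,\ 24pm+5\log n\}$. We have
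\begin{equation}\label{eq:param}
pm^2\ge24\log n\qquad\text{and}\qquad M=O(pm).
\end{equation}
Indeed, if $r\le\log n$, then $m=\lceil r\rceil$ and $p=(1+o(1))e^{-1/9}/162>1/200$, while $m^2\ge4900\log n$. If $r>\log n$, then $pm=\Theta(\log n)$ and $m\to\infty$. By \eqref{eq:param} and Chernoff's bound, with probability at least $1-n^{-3}$ there are at least $pm^2/2$ double cells.

Let $H=G-K$. For $v\in V(H)$ and $1\le j\le|V(H)|$, define
\[
U(v,j)=\bigcup\big\{\Bb(u,r):u\in V(H),\ d_H(v,u)<j\big\}.
\]
These sets depend only on the vertices outside $Q$, so they are independent of which cells are double. By \eqref{eq:tail}, with probability at least $1-n^{-3}$ we have $|V(H)|\le3n$, and then there are at most $9n^2$ of them. Given $H$, Lemma~\ref{lem:grid} shows that the number of double cells cut by $U(v,j)$ is binomial with at most $12m$ trials and success probability $p$. By \eqref{eq:tail} and a union bound, with probability $1-O(1/n)$ no set $U(v,j)$ cuts more than $M$ double cells.

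On this event, each sensor $v$ distinguishes the two vertices of at most $M$ double cells. If $v\in K$, it can do so only for its own cell. Let $v\notin K$, and let $j=\min_{w\in K}d_G(v,w)$. Suppose that $v$ distinguishes $x,y\in K$. As $K$ is a clique, $j$ is finite and, say, $d_G(v,x)=j$ and $d_G(v,y)=j+1$. By the choice of $j$, a shortest path from $v$ to $x$ lies in $H$ apart from its last vertex. Hence $j\le|V(H)|$ and $x\in U(v,j)$. On the other hand $y\notin U(v,j)$, since otherwise $d_G(v,y)\le j$. So every double cell whose vertices $v$ distinguishes is cut by the single set $U(v,j)$, and there are at most $M$ such cells.

It follows from \eqref{eq:param} that $\beta(K)\ge pm^2/(2M)=\Omega(m)$.
\end{proof}

For the sparsest graphs the robber does better in a small, exceptional clique.

\begin{proof}[Proof of Theorem~\ref{thm:main}(c)]
Let $t=r^2/\log n$, so that $4900\le t\le\log n$. Set
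\[
\rho=\frac{\log n}{50r}=\frac r{50t},\qquad a=\pi\rho^2=\frac{\pi\log n}{2500t},\qquad k=\Big\lfloor\frac{\log n}{10\log t}\Big\rfloor.
\]
Then $k\to\infty$ and $a/k\ge\pi/(2500t)\ge t^{-2}$. Call $o\in T_n$ a \emph{hideout} if $\Bb(o,\rho)$ contains exactly $k$ vertices and the annulus $\Bb(o,r+\rho)\setminus\Bb(o,r-\rho)$ contains none. These two regions are disjoint, and their total area is $a+4\pi r\rho\le0.3\log n$. So a fixed point is a hideout with probability
\[
e^{-a-4\pi r\rho}\,\frac{a^k}{k!}\ \ge\ n^{-0.3}(a/k)^k\ \ge\ n^{-0.3}\,t^{-2k}\ \ge\ n^{-1/2}.
\]
The torus contains $\Omega(n/\log^2n)$ disjoint balls of radius $2r$, and their centres are hideouts independently. Hence a hideout $o$ exists with probability $1-\exp(-\Omega(\sqrt n/\log^2n))$.

The $k$ vertices of $K=V\cap\Bb(o,\rho)$ form a clique, and they all have the same closed neighbourhood $V\cap\Bb(o,r-\rho)$. Two of them can therefore be distinguished only by a sensor placed on one of the two. By Observation~\ref{obs:clique}, $\zeta(G)\ge\beta(K)\ge k-1$, as required.
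\end{proof}

\section{Outlook and open problems}

For $r\ge\log^{3/2}n$ the two bounds still differ by a factor of $\log^{1/3}n$. In our proof this factor comes from the union bound over the sets $U(v,j)$, which forces $pm$ to be of order at least $\log n$. For smaller $r$, the term $\log^2n$ in the upper bound comes from using at least $\log n$ colours. This suggests two questions.

\begin{openproblem}
What is the order of $\zeta(G)$ for $G\in\RT$ when $r=n^c$ and $0<c<1/2$?
\end{openproblem}

\begin{openproblem}
Is it true that a.a.s.\ $\zeta(G)=O(r^{4/3}+\log n)$ whenever $r_0\le r<\sqrt n/4$?
\end{openproblem}

\begin{thebibliography}{10}

\bibitem{Bosek}
B.~Bosek, P.~Gordinowicz, J.~Grytczuk, N.~Nisse, J.~Sok\'o\l{} and M.~\'Sleszy\'nska-Nowak.
Localization game on geometric and planar graphs.
\emph{Discrete Appl. Math.} 251 (2018), 30--39.

\bibitem{CCDEW}
J.~Carraher, I.~Choi, M.~Delcourt, L.~H. Erickson and D.~B. West.
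Locating a robber on a graph via distance queries.
\emph{Theoret. Comput. Sci.} 463 (2012), 54--61.

\bibitem{DMPP}
J.~D\'iaz, D.~Mitsche, G.~Perarnau and X.~P\'erez-Gim\'enez.
On the relation between graph distance and Euclidean distance in random geometric graphs.
\emph{Adv. Appl. Probab.} 48 (2016). arXiv:1404.4757.

\bibitem{HJ}
S.~Har-Peled and M.~Jones.
On separating points by lines.
\emph{Discrete Comput. Geom.} 63 (2020). arXiv:1706.02004.

\bibitem{HJK}
J.~Haslegrave, R.~A.~B. Johnson and S.~Koch.
Locating a robber with multiple probes.
\emph{Discrete Math.} 341 (2018). arXiv:1703.06482.

\bibitem{JLR}
S.~Janson, T.~\L{}uczak and A.~Ruci\'nski.
\emph{Random Graphs}. Wiley, 2000.

\bibitem{LMP}
L.~Lichev, D.~Mitsche and P.~Pra\l{}at.
Localization game for random geometric graphs.
\emph{European J. Combin.} 108 (2023), 103616. arXiv:2102.10352.

\bibitem{MS}
T.~M\"uller and J.-S. Sereni.
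Identifying and locating-dominating codes in (random) geometric networks.
\emph{Combin. Probab. Comput.} 18 (2009), 925--952.

\bibitem{Penrose}
M.~Penrose.
\emph{Random Geometric Graphs}. Oxford University Press, 2003.

\bibitem{Seager}
S.~Seager.
Locating a robber on a graph.
\emph{Discrete Math.} 312 (2012), 3265--3269.

\end{thebibliography}

\end{document}
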